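\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\RBMO}{\mathrm{RBMO}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{RBMO is the intersection of two martingale BMO spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B35. Secondary: 46E30, 60G46}
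\keywords{BMO, RBMO, martingales, one third trick, nondoubling measures}

\begin{document}

\begin{abstract}
We prove that Tolsa's space RBMO is the intersection of two martingale BMO spaces. This holds for every measure of polynomial growth on $\R^d$, and more generally on geometrically doubling and upper doubling metric spaces. One filtration is not enough. For measures of polynomial growth we determine exactly when the filtrations can be built from David-Mattila cubes alone. We also show that the nondoubling one third trick in $\R^d$ holds with $d+1$ filtrations, which is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Many questions about balls become easier when the balls are replaced by the atoms of a filtration, since martingale theory then applies. For BMO this link goes back to Garnett and Jones \cite{GJ}. Mei \cite{Mei} proved that $\BMO(\R^d)$ is the intersection of $d+1$ dyadic BMO spaces. His argument rests on the one third trick: every cube lies in a dyadic cube of comparable size taken from one of finitely many grids. For that covering property $d+1$ grids are necessary \cite{Conde}. Hyt\"onen and Kairema \cite{HK} extended the covering and the BMO statement to spaces of homogeneous type, with a number of grids that depends on the doubling constant.

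Suppose now that $\mu$ is a measure on $\R^d$ with $n$-polynomial growth, that is, $\mu(B(x,r))\le r^n$ for some $n>0$. The natural substitute for BMO is then the space RBMO of Tolsa \cite{T1}. Starting from the lattice of David and Mattila \cite{DM}, Conde-Alonso and Parcet \cite{CP} built a filtration with doubling atoms whose martingale BMO space contains RBMO. Conde-Alonso \cite{CA} then proved two results. First, $N$ such filtrations suffice to cover all doubling cubes by atoms of comparable size and measure; the construction gives $N\ge 3^d$. Second,
$$
\RBMO=\bigcap_{j=1}^N \RBMO^*_{\Sigma^j},
$$
where the starred norms add to the martingale norm a condition on Tolsa's coefficients. The same identity with the martingale BMO spaces themselves is singled out in \cite{CA} as the ideal statement, and is suspected there to be false. In this paper we settle that question and find the optimal number of filtrations in both results.

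We work in the framework of Hyt\"onen \cite{Hy}. Thus $(X,\rho)$ is a metric space in which every ball is covered by $N_0$ balls of half its radius, and $\mu$ is a Borel measure on $X$ with
$$
0<\mu(B(x,r))\le\lambda(x,r),\qquad \lambda(x,2r)\le C_\lambda\,\lambda(x,r),
$$
where $\lambda$ is finite and nondecreasing in $r$. Polynomial growth is the case $X=\operatorname{supp}(\mu)\subset\R^d$, $\lambda(x,r)=r^n$. Doubling measures are the case $\lambda(x,r)=\mu(B(x,r))$.

A ball $B$ is $(\alpha,\beta)$-doubling if $\mu(\alpha B)\le\beta\mu(B)$. We call $\Sigma=(\Sigma_k)$ a \emph{David-Mattila filtration} if the following hold:
\begin{itemize}
\item Each $\Sigma_k$ is generated, up to null sets, by a countable partition.
\item There are constants $a,b$ such that every atom $T$ satisfies $B_T\subset T\subset aB_T$ for some $(a,b)$-doubling ball $B_T$.
\item For almost every $x$, the diameter of the atom of $\Sigma_k$ containing $x$ tends to $0$ as $k\to\infty$.
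\end{itemize}
The filtrations of \cite{CP,CA} are of this kind. Our first result is the covering theorem. It involves the Nagata dimension of $X$, recalled in section \ref{sec1}, which is at most $d$ for subsets of $\R^d$ and equals $d$ for $\R^d$.

\begin{ltheorem}\label{thmA}
Let $D$ be the Nagata dimension of $X$. For each $\alpha\ge1$ there is $\alpha_0$ such that, for each $\beta_0\geq 1$, there are a constant $\beta$ and $D+1$ David-Mattila filtrations with the following properties:
\begin{enumerate}
\item The ball $B_T$ is $(\alpha,\beta)$-doubling for every atom $T$.
\item Every $(\alpha_0,\beta_0)$-doubling ball $B$ lies in an atom $T$ of one of the filtrations, with $r(B_T)\sim r(B)$ and $\mu(T)\le\beta_0\mu(B)$.
\end{enumerate}
If $\mu$ is doubling, no smaller number of filtrations has these properties.
\end{ltheorem}

In $\R^d$ this gives the covering theorem of \cite{CA} with $d+1$ filtrations, at the price of larger dilation and doubling constants. It turns out that recovering RBMO takes far less than covering all balls. Write $\BMO_\Sigma$ for the martingale BMO space of a filtration $\Sigma$. The following is our main result.

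\begin{ltheorem}\label{thmB}
There are two filtrations $\Sigma^1,\Sigma^2$, each generating the Borel sets of $X$, such that
$$
\RBMO=\BMO_{\Sigma^1}\cap\BMO_{\Sigma^2}.
$$
The norms are equivalent, with constants that depend only on $N_0$ and $C_\lambda$. The number two is optimal: for Lebesgue measure on $\R^d$, no single filtration gives a norm equivalent to that of $\BMO(\R^d)$.
\end{ltheorem}

Each $\sigma$-algebra in theorem \ref{thmB} has a disjoint family of doubling cubes as atoms, and contains every Borel set outside these cubes. The last result says when the leftover set can be avoided. It shows that the suspicion in \cite{CA} about David-Mattila filtrations is right for some measures and wrong for all the others.

\begin{ltheorem}\label{thmC}
Let $\mu$ have $n$-polynomial growth on $\R^d$, and put
$$
Z=\Big\{x\in\operatorname{supp}(\mu):\ \int_{B(x,1)}\frac{d\mu(y)}{|x-y|^n}<\infty\Big\}.
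$$
If $\mu(Z)=0$, the two filtrations of theorem \ref{thmB} are David-Mattila filtrations. If $\mu(Z)>0$, then $\RBMO\ne\bigcap_{j=1}^N\BMO_{\Sigma^j}$ for every finite family of David-Mattila filtrations.
\end{ltheorem}

The first case includes all measures with positive upper $n$-density almost everywhere. The second includes a multiple of area measure on a square, with $n=1$.

Theorem \ref{thmB} rests on two ideas. To compare the averages of a function on two neighboring cubes of one lattice, it is enough that one small ball where they meet lie inside a cube of the other lattice. These balls are sparse, so a single additional lattice handles all of them. We then renumber the generations of each lattice so that Tolsa's coefficient between consecutive generations is about $1$, which turns the starred spaces into martingale BMO spaces. Counting generations by these coefficients, and letting cubes collapse to points, is an idea of Tolsa \cite{T2}, who used it for overlapping cubes. Even for doubling measures our argument lowers the number of grids in \cite{Mei,HK} to two; see appendix \ref{app}.

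\subsection*{Conventions}
Balls are open and come with a center and a radius. Functions are integrable on balls, and $\av fA$ is the $\mu$-average of $f$ on $A$. A filtration is an increasing sequence $\Sigma=(\Sigma_k)_{k\in I}$ of $\sigma$-algebras of Borel sets on which $\mu$ is $\sigma$-finite, where $I=\Z$ or $I=\N=\{1,2,\dots\}$. With $\E_k$ the conditional expectation onto $\Sigma_k$, we set
$$
\|f\|_{\BMO_\Sigma}=\sup_{k\in I}\big\|\E_k|f-\E_{k-1}f|\big\|_{L^\infty(\mu)}.
$$
When $I=\N$, the symbol $\E_0f$ stands for a constant, and we take the infimum over that constant. This is the usual martingale norm \cite{Garsia}, taken modulo constants. We write $\D$ for the lattices that we construct and $\mathcal D$ for usual dyadic grids.

\section{Adjacent lattices for nondoubling measures}\label{sec1}

\subsection{Doubling scales}
For $x\in X$ and $0<r\le s$ put
$$
\Delta_x(r,s)=\Delta_x(s,r)=\int_{r\le\rho(x,y)<s}\frac{d\mu(y)}{\lambda(x,\rho(x,y))}.
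$$
This is additive over adjacent annuli, and $\Delta_x(r,2r)\le C_\lambda$. Hence multiplying the radii by bounded factors changes $\Delta_x$ by a bounded amount. We use this without comment.

Let $0<\theta<1$ and $\ell_0>0$, and put $\ell_j=\ell_0\theta^j$ for $j\in\Z$. Choose $\nu=\nu(\theta,N_0,C_\lambda)\geq1$ such that $\lambda(x,r)\le\nu\lambda(x,\theta r)$ and every ball of radius $r$ is covered by $\nu$ balls of radius $\theta r$. Let $\beta\ge2\nu$. We say that $x$ is \emph{$j$-heavy} if
$$
\mu(B(x,\ell_{j-1}))\le\beta\,\mu(B(x,\ell_j)).
$$
The next lemma is standard \cite{T1,Hy}; we include the proof to fix the constants.

\begin{lemma}\label{heavy}
The following hold:
\begin{enumerate}
\item[(i)] $\Delta_x(\ell_{j+1},\ell_j)\le\nu$ for all $x$ and $j$. If $a<b$ and $x$ is not $j$-heavy for any $a<j<b$, then $\Delta_x(\ell_b,\ell_a)\le2\nu$.
\item[(ii)] Every $x$ is $j$-heavy for infinitely many $j<0$, and almost every $x$ is $j$-heavy for infinitely many $j>0$.
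\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\le i$, and suppose that $x$ is not $j$-heavy for any $a<j\le i$. Then
\begin{equation}\label{decay}
\mu(B(x,\ell_i))\le\beta^{a-i}\mu(B(x,\ell_a))\le2^{a-i}\lambda(x,\ell_i).
\end{equation}
Thus $\Delta_x(\ell_{i+1},\ell_i)\le\mu(B(x,\ell_i))/\lambda(x,\ell_{i+1})\le\nu2^{a-i}$, which gives (i). Letting $a\to-\infty$ in \eqref{decay} gives the first half of (ii), because balls have positive measure.

Finally, fix $a$ and a ball, and consider the points of that ball which are not $j$-heavy for any $j>a$. They are covered by $O(\nu^{i})$ balls of radius $\ell_i$ centered at such points. By \eqref{decay}, each of these balls has measure $O(\beta^{-i})$. Letting $i\to\infty$ shows that the set is null.
\end{proof}

\subsection{Lattices with prescribed sets}
All our lattices come from the next proposition. Item (b) is a simple form of the dichotomy of David and Mattila \cite{DM}. The passage from a tree of centers to nested partitions follows Christ \cite{Christ} and Hyt\"onen and Kairema \cite{HK}.

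\begin{proposition}\label{lattice}
Let $K\ge1$, $\kappa=K+50$ and $\theta\le1/(10\kappa)$. For each $j\in\Z$, let $\mathcal P_j$ be a family, possibly empty, of nonempty sets of diameter at most $K\ell_j$ and at mutual distances at least $25\ell_j$. Then there are countable Borel partitions $\D_j$ of $X$, with $\D_{j+1}$ refining $\D_j$, such that:
\begin{enumerate}
\item[(a)] Each $Q\in\D_j$ has a center $z_Q$ with $B_Q:=B(z_Q,\ell_j)\subset Q\subset\kappa B_Q$.
\item[(b)] If $Q\in\D_j$ contains a $j$-heavy point, then $z_Q$ is $j$-heavy.
\item[(c)] Each member of $\mathcal P_j$ lies in a member of $\D_j$.
\item[(d)] Each bounded set lies in a member of some $\D_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: blocks.} Fix $x_0\in X$. Let $G_j$ be a maximal $4\ell_j$-separated set of $j$-heavy points, containing $x_0$ if $x_0$ is $j$-heavy. Let $G_j'$ be a maximal $4\ell_j$-separated subset of $\{x:\dist(x,G_j)\ge10\ell_j\}$. Each bounded set contains finitely many points of $G_j\cup G_j'$. Assign every point of $X$ to a nearest point of $G_j\cup G_j'$, breaking ties by an enumeration. This partitions $X$ into Borel cells $V_z$ with
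$$
B(z,2\ell_j)\subset V_z\subset B(z,10\ell_j).
$$
If $y$ is at distance less than $\ell_j$ from a $j$-heavy point, then $\dist(y,G_j)<5\ell_j<\dist(y,G_j')$. So the cell of such a point $y$ is centered in $G_j$.

For each $P\in\mathcal P_j$, merge all the cells that meet the open $\ell_j$-neighborhood of $P$. Cells have diameter at most $20\ell_j$, so no cell is used twice. We obtain a partition of $X$ into \emph{blocks of level $j$}, of diameter at most $(K+42)\ell_j$. Each bounded set meets finitely many of them. For a block $U$, let $z_U$ be the center of one of its cells. We choose $z_U\in G_j$ whenever possible, and $z_U=x_0$ if $x_0\in G_j\cap U$.

\emph{Step 2: nesting.} The parent of a block $U'$ of level $j+1$ is the block of level $j$ that contains $z_{U'}$. Every block has finitely many children. If $U$ has level $j$, the centers of all its descendants are within distance
$$
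\sum_{i>j}\kappa\ell_i\le\ell_j/9
$$
of $U$. Let $F_U$ be the set of limits of sequences of centers of descendants of $U$ whose levels tend to $+\infty$. This set is closed and lies within distance $\ell_j/9$ of $U$. By the pigeonhole principle, it is the union of the sets $F_{U'}$ over the children $U'$ of $U$.

The sets $F_U$ of any given level $j$ cover $X$. Indeed, the centers of the blocks of level $i$ containing a point $x$ converge to $x$ as $i\to\infty$, and these blocks have only finitely many ancestors of level $j$.

Enumerate the blocks of each level. At level $0$, let $Q_U$ be $F_U$ minus the sets $F_{U''}$ of the earlier blocks. Inductively, if $U'$ has positive level and parent $U$, let $Q_{U'}$ be $Q_U\cap F_{U'}$ minus the sets $F_{U''}$ of the earlier children of $U$. At negative levels, let $Q_U$ be the union of the sets $Q_{U'}$ over the descendants $U'$ of level $0$. This defines nested Borel partitions $\D_j$ with $Q_U\subset F_U$. Consequently, for a block $U$ of level $j$,
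\begin{equation}\label{close}
x\in Q_U\ \Rightarrow\ B(x,\ell_j)\cap U\ne\emptyset,\qquad\quad B(x,\ell_j)\subset U\ \Rightarrow\ x\in Q_U .
\end{equation}
The second implication follows from the first, applied to the set $Q_{U''}$ that contains $x$.

Take $z_U$ as the center of $Q_U$. Then (a) and (c) follow from \eqref{close}. If $Q_U$ contains a $j$-heavy point, then by \eqref{close} and step 1 the block $U$ contains a cell centered in $G_j$. So $z_U\in G_j$, which is (b). Finally, by lemma \ref{heavy}, $x_0$ is a center at infinitely many negative levels, which gives (d).
\end{proof}

We call $\D=(\D_j)$ a \emph{lattice}, and its members \emph{cubes}. A cube remembers its level $j$, and $\ell(Q)=\ell_j$. We write $Q\preceq R$ if $R$ is $Q$ or an ancestor of $Q$; the words maximal and minimal refer to this order. Any two cubes have a common ancestor, by (d). Every open set is a countable union of cubes. Hence, by martingale convergence, the averages of $f$ on the cubes containing $x$ tend to $f(x)$ for almost every $x$.

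A cube $Q\in\D_j$ is \emph{doubling} if $z_Q$ is $j$-heavy, that is, if $\mu(\theta^{-1}B_Q)\le\beta\mu(B_Q)$. Item (b) and lemma \ref{heavy} have three consequences:
\begin{enumerate}
\item[(D1)] Every cube has a doubling strict ancestor.
\item[(D2)] Almost every point lies in doubling cubes of arbitrarily high level. So every cube $Q$ is, up to a null set, the disjoint union of the maximal doubling cubes $V\preceq Q$.
\item[(D3)] If $Q\preceq R$ and no doubling cube lies strictly between them, then $\Delta_x(\ell(Q),\ell(R))\le2\nu$ for every $x\in Q$.
\end{enumerate}

\subsection{Proof of theorem \ref{thmA}}
The Nagata dimension $D$ is the least integer for which there is $c>0$ with the following property. For every $s>0$, the space $X$ is covered by $D+1$ families of sets of diameter at most $cs$, and distinct sets of the same family are at distance at least $s$. See \cite[Proposition 2.5]{LS}. The same paper shows that $D$ is finite for geometrically doubling spaces and that $\R^d$ has dimension $d$. It also uses such coverings at all scales to embed snowflakes of $X$ into products of $D+1$ trees.

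Take
$$
K=30c+2,\quad \ell_0=1,\quad\theta=\min\{1/\alpha,1/(10\kappa)\},\quad\alpha_0=\theta^{-2},\quad\beta=\max\{2\nu,\beta_0\}.
$$
For $0\le i\le D$, let $\mathcal P^i_j$ consist of the $\ell_j$-neighborhoods of the nonempty sets in the $i$-th family at scale $s=30\ell_j$. Proposition \ref{lattice} gives lattices $\D^0,\dots,\D^D$. Let $\Sigma^i_j$ be generated by the maximal cubes among the doubling cubes of $\D^i$ of level at least $j$. By (D2), $\Sigma^i$ is a David-Mattila filtration. Its atoms are exactly the doubling cubes of $\D^i$, so (1) holds.

Let $B=B(x,r)$ be $(\alpha_0,\beta_0)$-doubling, and choose $j$ with $\ell_{j+1}<r\le\ell_j$. The ball $B(x,\ell_j)$ lies in a member of some $\mathcal P_j^i$, and hence in a cube $T\in\D^i_j$. We have
$$
B\subset B(x,\ell_j)\subset T\subset B(x,\ell_{j-1})\subset\alpha_0B.
$$
Therefore $\mu(T)\le\beta_0\mu(B)$ and $x$ is $j$-heavy. By (b), $T$ is doubling, and (2) follows.

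Now suppose that $\mu$ is doubling and that $N$ filtrations satisfy (2), with $\beta_0$ so large that all balls are $(\alpha_0,\beta_0)$-doubling. Fix $s>0$. For a suitable $C$ independent of $s$, the space $X$ is covered by the $N$ sets
$$
X_i=\{x:\ B(x,s)\text{ lies in an atom of the $i$-th filtration of diameter at most }Cs\}.
$$
Join two points of $X_i$ when their distance is less than $s$. The corresponding atoms then overlap in positive measure, so they are nested. Along a finite chain of joined points, one atom therefore contains all the others. Thus the connected components of $X_i$ have diameter at most $(C+2)s$, and they are at mutual distances at least $s$. This gives $D\le N-1$. \qed

\begin{remark}
In $\R^d$, theorem \ref{thmA} also covers the Euclidean cubes considered in \cite{CA}. If $Q$ is a $(5\sqrt d\,\alpha_0,\beta_0)$-doubling cube and $x\in Q\cap\operatorname{supp}(\mu)$, then $B(x,2\sqrt d\,\ell(Q))$ is an $(\alpha_0,\beta_0)$-doubling ball that contains $Q$ and has comparable measure.
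\end{remark}

\section{RBMO from two martingale BMO spaces}\label{sec2}

\subsection{The space RBMO}
For balls $B=B(x,r)\subset S$, put
$$
\delta(B,S)=1+\int_{2S\setminus B}\frac{d\mu(y)}{\lambda(x,\rho(x,y))}.
$$
Following \cite{Hy}, $\|f\|_{\RBMO}$ is the infimum of the constants $A$ for which there are numbers $f_B$ such that, for all balls $B\subset S$,
\begin{equation}\label{rbmo}
\int_B|f-f_B|\,d\mu\le A\,\mu(2B),\qquad|f_B-f_S|\le A\,\delta(B,S).
\end{equation}
For measures of polynomial growth this is equivalent to Tolsa's other definitions, including the one by doubling cubes used in \cite{CA}; see \cite[Section 2]{T1}. If $s$ is the radius of $S$, then
\begin{equation}\label{deltaballs}
\delta(B,S)\sim1+\Delta_x(r,s).
\end{equation}
For $r\le s$ this follows from $B(x,s)\subset2S\subset B(x,3s)$. For $r>s$ both sides are comparable to $1$, because $B\subset S\subset B(x,2s)$.

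\subsection{Dyadic RBMO spaces}
Fix a lattice $\D$. In this subsection, implicit constants may depend on $\kappa$, $\theta$ and $\beta$. Call a pair $Q\preceq R$ a \emph{link} if $\Delta_x(\ell(Q),\ell(R))\le2\nu$ for some $x\in Q$. The pairs in (D3) are links.

\begin{lemma}\label{height}
There is a function $h:\D\to\Z$ such that, for all $Q\preceq R$, the number $\delta_h(Q,R):=1+h(Q)-h(R)$ has the following properties:
\begin{enumerate}
\item[(i)] $1\le\delta_h(Q,R)\lesssim1+\Delta_x(\ell(Q),\ell(R))$ for every $x\in Q$.
\item[(ii)] If $(Q,R)$ is a link, then $h(Q)\le h(R)+1$.
\item[(iii)] There is a chain of links $Q=S_0\preceq S_1\preceq\dots\preceq S_m=R$ with $m\le\delta_h(Q,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m(Q,R)$ be the least number of links in a chain from $Q$ to $R$, with $m(Q,Q)=0$. Given $x\in Q$, each step from a cube to its parent contributes at most $\nu$ to $\Delta_x(\ell(Q),\ell(R))$. Group consecutive steps so that every group contributes at most $2\nu$, and every group but the last contributes at least $\nu$. This shows that
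$$
m(Q,R)\le1+\nu^{-1}\Delta_x(\ell(Q),\ell(R)).
$$
Cutting a link at an intermediate cube produces two links. Hence, for $Q\preceq R\preceq S$,
\begin{equation}\label{additive}
\max\{0,m(Q,R)-1\}\le m(Q,S)-m(R,S)\le m(Q,R).
\end{equation}
Fix a cube $R_0$, let $R_1,R_2,\dots$ be its successive ancestors, and put
$$
h(Q)=\limsup_{i\to\infty}\big[m(Q,R_i)-m(R_0,R_i)\big].
$$
This is a finite integer, by \eqref{additive} applied to a common ancestor of $Q$ and $R_0$. Again by \eqref{additive}, we get $\max\{0,m(Q,R)-1\}\le h(Q)-h(R)\le m(Q,R)$. All three items follow.
\end{proof}

Define
$$
\|f\|_{\D}=\sup_{Q\preceq R}\frac1{\delta_h(Q,R)}\,\frac1{\mu(Q)}\int_Q|f-\av fR|\,d\mu .
$$
This is our version of the starred norm of \cite{CA}. It involves all cubes, doubling or not.

\begin{proposition}\label{easy}
We have $\|f\|_\D\lesssim\|f\|_{\RBMO}$.
\end{proposition}

\begin{proof}
Suppose that \eqref{rbmo} holds with $A=1$, and put $c_Q=f_{\kappa B_Q}$. For $x\in Q$ we have $\kappa B_Q\subset B(x,2\kappa\ell(Q))$, so $|c_Q-f_{B(x,2\kappa\ell(Q))}|\lesssim1$ by \eqref{deltaballs}. Comparing concentric balls, we obtain
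$$
|c_Q-c_R|\lesssim1+\Delta_x(\ell(Q),\ell(R))\qquad(x\in Q\preceq R).
$$
Thus $|c_Q-c_R|\lesssim1$ on links, and lemma \ref{height}(iii) gives $|c_Q-c_R|\lesssim\delta_h(Q,R)$ in general.

If $V$ is doubling, then $\int_V|f-c_V|\,d\mu\le\mu(2\kappa B_V)\le\beta\mu(V)$. For an arbitrary cube $Q$, sum over the maximal doubling cubes $V\preceq Q$. Each pair $(V,Q)$ is a link, so $\int_Q|f-c_Q|\,d\mu\lesssim\mu(Q)$. In particular $|\av fR-c_R|\lesssim1$ for every cube $R$, and the triangle inequality finishes the proof.
\end{proof}

We now turn $\|\cdot\|_\D$ into a martingale norm. If $h$ is unbounded below, let $I=\Z$. Otherwise add a constant to $h$ so that $\min h=0$, and let $I=\N$. For $k\in I$, every cube has an ancestor with $h<k$. Let $\mathcal S_k$ be the family of maximal cubes among the doubling cubes with $h\ge k$, and put
$$
Z_k=X\setminus\bigcup_{Q\in\mathcal S_k}Q .
$$
Let $\Sigma_k$ consist of the Borel sets $A$ such that each $Q\in\mathcal S_k$ is contained in $A$ or disjoint from $A$. Each cube of $\mathcal S_{k+1}$ lies below a cube of $\mathcal S_k$, so $\Sigma=\Sigma(\D)=(\Sigma_k)_{k\in I}$ is a filtration. We have $\E_kf=\av fQ$ on $Q\in\mathcal S_k$, and $\E_kf=f$ on $Z_k$. A cube $Q$ belongs to $\Sigma_k$ as soon as $k>h(Q)$, so the filtration generates the Borel sets.

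\begin{proposition}\label{martingale}
For $\Sigma=\Sigma(\D)$ we have $\frac13\|f\|_\D\le\|f\|_{\BMO_\Sigma}\le3\|f\|_\D$.
\end{proposition}

\begin{proof}
We start with an observation:
\begin{equation}\label{notbelow}
\text{if $Q$ is not a strict descendant of a cube of $\mathcal S_k$, then $h(Q)\le k$.}
\end{equation}
Indeed, the minimal doubling strict ancestor $R$ of $Q$ must have $h(R)\le k-1$, and $(Q,R)$ is a link.

\emph{Upper bound.} Let $\|f\|_\D\le1$, let $k\in I$, and let $Q$ be as in \eqref{notbelow}. If $k-1\in I$, assume also that $Q\preceq P$ for some $P\in\mathcal S_{k-1}$. Then $\delta_h(Q,P)\le2$, so
\begin{equation}\label{three}
\frac1{\mu(Q)}\int_Q|f-\E_{k-1}f|\,d\mu\le3 .
\end{equation}
If $I=\N$ and $k=1$, choose $\E_0f=\av f{R_*}$ for a fixed cube $R_*$ with $h(R_*)=0$. A common ancestor $R$ of $Q$ and $R_*$ has $\delta_h(Q,R)\le2$ and $\delta_h(R_*,R)=1$, so \eqref{three} holds again.

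Applying \eqref{three} to $Q\in\mathcal S_k$ gives $\E_k|f-\E_{k-1}f|\le3$ outside $Z_k$. For $x\in Z_k\setminus Z_{k-1}$, where $Z_0=\emptyset$ if $I=\N$, the estimate \eqref{three} applies to all small cubes containing $x$. By martingale convergence, $|f-\E_{k-1}f|\le3$ almost everywhere on that set. On $Z_{k-1}$ the difference vanishes.

\emph{Lower bound.} Let $\|f\|_{\BMO_\Sigma}<1$, and fix an admissible constant $\E_0f$ if $I=\N$. For a cube $Q$, let $k(Q)$ be the largest $k\in I$ such that $Q\preceq P$ for some $P\in\mathcal S_k$. If there is none, which by (D1) can only happen when $I=\N$, put $k(Q)=0$. By \eqref{notbelow},
$$
k(Q)\le h(Q)\le k(Q)+1 .
$$
For $m\le k(Q)$, with $m\geq0$ if $I=\N$, the function $\E_mf$ equals a constant $c_m$ on $Q$, and consecutive constants differ by at most $1$. Every cube of $\mathcal S_{k(Q)+1}$ that meets $Q$ is contained in $Q$. Hence $Q\in\Sigma_{k(Q)+1}$, and
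$$
\int_Q|f-c_{k(Q)}|\,d\mu=\int_Q\E_{k(Q)+1}|f-\E_{k(Q)}f|\,d\mu\le\mu(Q).
$$
If $Q\preceq R$, then $k(R)\le k(Q)$, and the same estimate for $R$ gives $|\av fR-c_{k(R)}|\le1$. Therefore
\[
\frac1{\mu(Q)}\int_Q|f-\av fR|\,d\mu\le2+k(Q)-k(R)\le3\,\delta_h(Q,R).\qedhere
\]
\end{proof}

\subsection{The two lattices}\label{two}
Let $M_0=M_0(N_0)$ bound the cardinality of every $r$-separated subset of a ball of radius $53r$. Put
$$
M=M_0^2,\qquad\eta=\frac1{30M},\qquad\theta=\frac1{4000M},\qquad\beta=2\nu,\qquad\ell_j=\theta^j .
$$
Let $\D^1$ be the lattice given by proposition \ref{lattice} with $K=1$ and no prescribed sets. Thus $\kappa=51$ for this lattice. Two distinct cubes $Q,Q'\in\D^1_j$ are \emph{in contact} if $\dist(Q,Q')<\ell_{j+1}$.

\begin{lemma}\label{bridge}
There is a lattice $\D^2$, with the same $\theta$ and $\beta$, with scales $\eta\ell_j$ and with $K=30M+2$, that has the following property. If $Q,Q'\in\D^1_j$ are in contact, there are children $W$ of $Q$ and $W'$ of $Q'$, and a cube $T\in\D^2_j$, such that $W\cup W'\subset T$. The cubes of $\D^2_j$ have diameter at most $6\ell_j$.
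\end{lemma}

\begin{proof}
For each pair in contact at level $j$, choose $y\in Q$ and $y'\in Q'$ with $\rho(y,y')<\ell_{j+1}$. Let $Y_j$ be the set of the points $y$. If $y\in B(x,\ell_j)$, then $z_Q,z_{Q'}\in B(x,53\ell_j)$. The centers at level $j$ are $\ell_j$-separated, so each ball of radius $\ell_j$ contains at most $M$ points of $Y_j$.

Join two points of $Y_j$ when their distance is less than $30\eta\ell_j$. A connected set of $M+1$ points would lie in a ball of radius $30M\eta\ell_j=\ell_j$, which is impossible. So every connected component has at most $M$ points and diameter less than $\ell_j$.

Let $\mathcal P_j$ consist of the $\eta\ell_j$-neighborhoods of the components. These sets have diameter at most $(30M+2)\eta\ell_j$, and their mutual distances are at least $28\eta\ell_j$. Since $\theta\le1/(10(30M+52))$, proposition \ref{lattice} applies with scales $\eta\ell_j$ and gives $\D^2$. Its cubes of level $j$ have diameter at most $2(30M+52)\eta\ell_j\le6\ell_j$.

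Finally, let $W,W'\in\D^1_{j+1}$ contain $y,y'$. Then
$$
W\cup W'\subset B(y,103\ell_{j+1})\subset B(y,\eta\ell_j),
$$
and the last ball lies in a cube of $\D^2_j$ by item (c).
\end{proof}

The cube $W$ may carry an arbitrarily small fraction of the mass of $T$. Nevertheless the averages on the two cubes are close.

\begin{lemma}\label{transfer}
If $W\in\D^1_{j+1}$, $T\in\D^2_j$ and $W\subset T$, then $|\av fW-\av fT|\lesssim\|f\|_{\D^2}$.
\end{lemma}

\begin{proof}
Let $V\in\D^1_i$ be a maximal doubling cube below $W$, so that $i\ge j+1$. Let $T'\in\D^2_i$ meet $V$ at a point $x$. Then $T'\preceq T$ and $T'\subset57B_V\subset\theta^{-1}B_V$. Lemma \ref{height}(i) for $\D^2$ and (D3) for $\D^1$ give
$$
\delta_h(T',T)\lesssim1+\Delta_x(\eta\ell_i,\eta\ell_j)\lesssim1+\Delta_x(\ell_i,\ell_{j+1})\le1+2\nu .
$$
Summing over these disjoint cubes $T'$, we get
$$
\int_V|f-\av fT|\,d\mu\lesssim\|f\|_{\D^2}\sum_{T'}\mu(T')\le\|f\|_{\D^2}\,\mu(\theta^{-1}B_V)\le\beta\|f\|_{\D^2}\,\mu(V).
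$$
Now sum over $V$, using (D2).
\end{proof}

\subsection{Proof of the identity in theorem \ref{thmB}}\label{proofB}
Take $\Sigma^i=\Sigma(\D^i)$. All the parameters of the two lattices depend only on $N_0$ and $C_\lambda$. By propositions \ref{easy} and \ref{martingale}, it remains to prove that
$$
\|f\|_{\RBMO}\lesssim\max\{\|f\|_{\D^1},\|f\|_{\D^2}\}.
$$
Assume that the right side is at most $1$. Write $f_j(x)$ for the average of $f$ on the cube of $\D^1_j$ containing $x$. Lemma \ref{height}(i) gives
\begin{equation}\label{vertical}
|f_i(x)-f_j(x)|\lesssim1+\Delta_x(\ell_i,\ell_j).
\end{equation}
If $Q,Q'\in\D^1_j$ are in contact, pass from $Q$ to $Q'$ through the cubes $W,T,W'$ of lemma \ref{bridge}. By \eqref{vertical} and lemma \ref{transfer}, each of the four steps changes the average of $f$ by a bounded amount. Hence
\begin{equation}\label{horizontal}
|f_j(x)-f_j(x')|\lesssim1\qquad\text{whenever }\rho(x,x')<\ell_{j+1}.
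\end{equation}

For $B=B(x,r)$, choose $j$ with $\ell_{j+2}<r\le\ell_{j+1}$ and put $f_B=f_j(x)$. Let $W\in\D^1_{j+3}$ meet $B$ at a point $w$. Then $\diam W\le102\ell_{j+3}<r$, so $W\subset2B$. The number $f_j(w)$ is the average of $f$ on the third ancestor of $W$, and $|f_j(w)-f_B|\lesssim1$ by \eqref{horizontal}. Thus $\int_W|f-f_B|\,d\mu\lesssim\mu(W)$. Summing over $W$ gives
\begin{equation}\label{osc}
\int_B|f-f_B|\,d\mu\lesssim\mu(2B).
\end{equation}
Finally, let $B\subset S=B(x',s)$, with $\ell_{i+2}<s\le\ell_{i+1}$. Since $\rho(x,x')<\ell_{i+1}$, we obtain from \eqref{vertical}, \eqref{horizontal} and \eqref{deltaballs} that
$$
|f_B-f_S|\le|f_j(x)-f_i(x)|+|f_i(x)-f_i(x')|\lesssim1+\Delta_x(r,s)\sim\delta(B,S).
$$
Both conditions in \eqref{rbmo} hold, and the identity is proved. \qed

\section{Sharpness}\label{sec3}

\subsection{One filtration is not enough}
We prove the last assertion of theorem \ref{thmB}. Let $\mu$ be Lebesgue measure on $\R^d$. Suppose that $\Sigma$ is any filtration such that $\|f\|_{\BMO_\Sigma}\sim\|f\|_{\BMO}$ for all $f\in L^2(\R^d)$.

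Let $f\in L^2\cap\BMO$, $j\in I$ and $A\in\Sigma_j$, and put $g=1_A(f-\E_jf)$. For $k>j$ we have $g-\E_{k-1}g=1_A(f-\E_{k-1}f)$. For $k\le j$ we have $\E_{k-1}g=0$, taking $\E_0g=0$ if $I=\N$, and $\E_k|g|\le\E_k\E_{j+1}|f-\E_jf|$. So $\|g\|_{\BMO_\Sigma}\le\|f\|_{\BMO_\Sigma}$.

If $B$ is a ball with $|A\cap B|=|B|/2$, then $g$ vanishes on half of $B$, and so $\av{|g|}B\le3\|g\|_{\BMO}$. Applying this to $A$ and to its complement, we find
\begin{equation}\label{split}
\frac1{|B|}\int_B|f-\E_jf|\lesssim\|f\|_{\BMO}\qquad\text{if }|A\cap B|=|B|/2\text{ for some }A\in\Sigma_j .
\end{equation}

Suppose first that some $\Sigma_j$ has an atom $P$. Then $0<|P|<\infty$. By the density theorem and continuity, for every small $r$ there is a ball $B=B(x_r,r)$ with $|P\cap B|=|B|/2$. Take $f(x)=\log^+(1/|x-x_r|)$. Then $f\ge\log(1/r)$ on $B$, while $\E_jf\lesssim1/|P|$ on $P$. This contradicts \eqref{split} as $r\to0$.

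So no $\Sigma_j$ has atoms. For every ball $B$, the measure $A\mapsto|A\cap B|$ on $\Sigma_j$ is then nonatomic, and so it takes the value $|B|/2$. Hence \eqref{split} holds for all balls, and
$$
\|f-\E_jf\|_\infty\lesssim\|f\|_{\BMO}\quad\text{uniformly in }j.
$$
If $I=\N$, then $\E_1f$ is bounded, and therefore so is $f$. If $I=\Z$, then $\E_jf$ converges in $L^2$ as $j\to-\infty$. The limit is fixed by every $\E_k$, so it has norm zero in $\BMO_\Sigma$. It is therefore a constant in $L^2$, that is, zero. Again $f$ is bounded. This is false for $f(x)=\log^+(1/|x|)$. \qed

\subsection{Proof of theorem \ref{thmC}}
Here $\lambda(x,r)=r^n$, and $\mu$ has no point masses. Let $\D$ be either of the lattices of subsection \ref{two}.

If $x,x'\in Q$ and $|x-y|\ge4\kappa\ell(Q)$, then $\frac12|x-y|\le|x'-y|\le2|x-y|$. It follows that $\Delta_x(\ell(Q),\ell(R))\lesssim1$ for every link $(Q,R)$ and \emph{every} $x\in Q$. Lemma \ref{height} now gives
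$$
\delta_h(Q,R)\sim1+\Delta_x(\ell(Q),\ell(R))\qquad(x\in Q\preceq R),
$$
and consequently
\begin{equation}\label{Z}
Z=\Big\{x:\ \sup_{Q\ni x}h(Q)<\infty\Big\}.
\end{equation}

Suppose that $\mu(Z)=0$. By \eqref{Z} and (D2), almost every point lies in doubling cubes with arbitrarily large $h$. So every $Z_k$ is null, and the atoms of $\Sigma(\D)$ are doubling cubes. The atom of $\Sigma_k$ containing a given point has $h\ge k$, so its level tends to $\infty$ with $k$. Thus $\Sigma(\D)$ is a David-Mattila filtration.

Suppose now that $\mu(Z)>0$. By \eqref{Z}, there are a cube $R$ and a number $L$ such that
$$
E=\{x\in R:\ h(Q)\le L\text{ for all cubes }Q\ni x\}
$$
has positive measure. By proposition \ref{easy} and martingale convergence, every $f\in\RBMO$ satisfies $|f-\av fR|\lesssim(1+L-h(R))\|f\|_{\RBMO}$ almost everywhere on $E$. Given David-Mattila filtrations $\Sigma^1,\dots,\Sigma^N$, we construct a function in $\bigcap_i\BMO_{\Sigma^i}$ that is not essentially bounded on $E$. Inclusions below hold up to null sets.

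Let $V$ be a ball with $\mu(V\cap E)>0$. We claim that each $\Sigma^i$ has an atom $T$ with
$$
T\subset V,\qquad\mu(T)\le\tfrac12\mu(V),\qquad\mu(B_T\cap E)>0 .
$$
The atoms shrink to points, so they generate the Borel sets up to null sets. By martingale convergence, there is $x\in V\cap E$ whose atoms $T$ shrink to $x$ and satisfy $\mu(T\setminus E)/\mu(T)\to0$. Since $\mu(T)\le b\mu(B_T)$, any small enough such atom proves the claim.

Apply the claim repeatedly, each time replacing $V$ by $B_T$, and running cyclically through the $N$ filtrations. We obtain balls $U_0\supset U_1\supset\cdots$ and atoms $T^i_m$ of $\Sigma^i$ such that
$$
U_m\subset T_m^i\subset U_{m-1},\qquad\mu(U_m)\le\tfrac12\mu(U_{m-1}),\qquad\mu(U_m\cap E)>0 .
$$
The function $f=\sum_{m\ge1}1_{U_m}$ is integrable, and $f\geq m$ on $U_m\cap E$. So $f\notin\RBMO$.

Fix $i$, and write $T_m=T^i_m$ and $T_0=X$. Let $Q\subset P$ be atoms of $\Sigma^i_k$ and $\Sigma^i_{k-1}$, and let $m\ge0$ be the largest integer with $P\subset T_m$. On $P$, the function $f$ is the sum of a constant, a function with values in $[0,1]$, and
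$$
g=\sum_{l>m}1_{U_l}.
$$
The function $g$ is supported in $T_{m+1}$ and has integral at most $2\mu(T_{m+1})$. Since $P\not\subset T_{m+1}$, either $P$ is disjoint from $T_{m+1}$, or $T_{m+1}$ is an atom inside $P$ from a generation later than $k-1$. In both cases, each of $P$ and $Q$ contains $T_{m+1}$ or is disjoint from it. Hence $\av gP,\av gQ\le2$, and
$$
\frac1{\mu(Q)}\int_Q|f-\av fP|\,d\mu\le5 .
$$
If $\Sigma^i$ is indexed by $\N$, take $\E_0f=0$. Each atom $Q$ of $\Sigma_1^i$ contains $T_1$ or is disjoint from it, so $\av fQ\le2$. Therefore $f\in\BMO_{\Sigma^i}$ for every $i$. \qed

\appendix
\section{Two dyadic systems for doubling measures}\label{app}

For doubling measures no renumbering of generations is needed. Write $\BMO_\D$ for the usual dyadic space, with norm $\sup_{Q\in\D}\av{|f-\av fQ|}Q$.

\begin{corollary}
If $\mu$ is a doubling measure on a metric space, then $\BMO(\mu)=\BMO_{\D^1}\cap\BMO_{\D^2}$ with equivalent norms, where $\D^1,\D^2$ are the lattices of subsection \ref{two}.
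\end{corollary}

\begin{proof}
Cubes are comparable to balls, which gives one inequality. For the other, suppose that both dyadic norms are at most $1$. The five cubes $Q,W,T,W',Q'$ of lemma \ref{bridge} have comparable measures, so \eqref{horizontal} holds. The proof of \eqref{osc} uses only \eqref{horizontal} and a comparison between cubes three generations apart, which now have comparable measures too.
\end{proof}

For Lebesgue measure, two ordinary grids suffice in every dimension. This special case is elementary and may be known, although we know of no reference for $d\ge2$.

\begin{proposition}
Let $\mathcal D$ be the standard dyadic grid of $\R^d$, and let $\mathcal D'$ consist of the cubes
$$
2^{-k}\big([0,1)^d+m+(-1)^k(\tfrac13,\dots,\tfrac13)\big),\qquad k\in\Z,\ m\in\Z^d.
$$
Then $\BMO(\R^d)=\BMO_{\mathcal D}\cap\BMO_{\mathcal D'}$ with equivalent norms.
\end{proposition}

\begin{proof}
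Only one inequality needs proof. Suppose that both dyadic norms of $f$ are at most $1$. Let $Q,Q'\in\mathcal D$ have side $2^{-k}$ and share a face. The center of that face has coordinates in $2^{-k-1}\Z$. So the open cube of side $2^{-k}/3$ centered there lies in one cube $T\in\mathcal D'$ of side $2^{-k}$. Half of this small cube is in $Q$ and half is in $Q'$. Averaging over the two halves gives
$$
|\av fQ-\av fT|+|\av f{Q'}-\av fT|\lesssim_d1 .
$$
Any cube of side between $2^{-k-1}$ and $2^{-k}$ lies in a block of $2^d$ cubes of $\mathcal D$ of side $2^{-k}$. Any two cubes of the block are joined by crossing at most $d$ faces, so the mean oscillation of $f$ on the given cube is bounded.
\end{proof}

\end{document}
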